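# Singer groups of the Payne-derived symplectic quadrangle: classification in characteristic two and the number of isomorphism types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Singer groups of the Payne-derived quadrangle of $W(q)$ for all even $q\ge 8$. This settles the case left open by De Winter–Thas and Feng–Li. We also find, in every characteristic $p$, the asymptotic number of isomorphism types of Singer groups as $q=p^h$ and $h\to\infty$.

## 1. Introduction

Let $q=p^h\ge5$ and $F=\mathbb F_q$. Let $\mathcal P(q)$ be the Payne-derived quadrangle of the symplectic quadrangle $W(q)$. A *Singer group* is an automorphism group acting sharply transitively on its $q^3$ points. By [GJS, Corollary 2.4], $\operatorname{Aut}\mathcal P(q)$ is a point stabilizer in $\mathrm{P\Gamma Sp}_4(q)$. A Singer group is *linear* if it lies in $\mathrm{PGL}_4(q)$.

**Previous results.** Bamberg and Giudici [BG] constructed several families of Singer groups and enumerated the groups for small $q$ by computer. De Winter and Thas [DT] classified the linear groups for odd $q$, as did Chen independently (see [FL]). For even $q$, [DT] treats the linear groups that contain all symmetries about the base point.

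The strongest previous result is due to Feng and Li [FL]. They classified all Singer groups for odd $q$ and the linear ones for even $q$. They also bounded the order of the field automorphisms involved, but did not classify the nonlinear groups for even $q$.

For isomorphism types, [DT] gives the lower bound $\lceil (h-1)/2\rceil$ for even $q$. For odd $q$ it gives a bound in terms of directions of linear sets, and conjectures a lower bound equal to the number of nontrivial partitions of $h$, which is $e^{O(\sqrt h)}$. In [FL] the different constructions are separated by group invariants.

**New results.**

**Theorem A** (precise form in §3). *Let $q=2^h\ge8$. Up to conjugacy, the Singer groups of $\mathcal P(q)$ are exactly the groups in the nineteen families of Table 1. Two families are linear and seventeen are nonlinear. For each choice of the data in the table, the groups are parametrized bijectively by an explicit nonempty affine space over $\mathbb F_2$.*

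For each additive map $T:F\to F$ there is a known linear Singer group $G_T$, recalled in §2. Write $T\sim T'$ if there are $\alpha,\beta\in F^*$ and $\varphi\in\operatorname{Aut}F$ with $T'(\alpha\varphi(a))=\beta\varphi(Ta)$ for all $a$. If $p=2$ and $T$ is invertible, put $T^\dagger(a)=T^{-1}(\sqrt a)$.

**Theorem B.**

1. *If $p=3$, then $G_T\cong G_{T'}$ if and only if $T'\sim T$.*
2. *If $p\ge5$, then $G_T\cong G_{T'}$ if and only if $T'\sim T+\delta\,\mathrm{id}$ for some $\delta\in F$.*
3. *If $p=2$, all but $O(h^2q^{h-4})$ of the $q^h$ maps $T$ have the following property. For every $T'$, we have $G_T\cong G_{T'}$ if and only if either $T'\sim T$, or $T$ is invertible and $T'\sim T^\dagger$.*

**Theorem C.** *As $h\to\infty$, uniformly in $p$, the number of isomorphism types of Singer groups of $\mathcal P(p^h)$, linear or not, is*

$$(1+o(1))\,\frac{p^{h^2}}{h\,q^2}\times\begin{cases}1-\frac12\prod_{i\ge1}(1-2^{-i})=0.8556\ldots&\text{if }p=2,\\ 2&\text{if }p=3,\\ (p-1)/q&\text{if }p\ge5.\end{cases}$$

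As in [FL], the classification is by parametrized families, and different parameters may give conjugate groups. Describing a group by its linear part and one further generator is also the strategy of [FL]. The only result from the literature on quadrangles that the proofs use is that of [GJS].

## 2. Coordinates

Use the form $X_0Y_3-X_3Y_0+X_1Y_2-X_2Y_1$ and derive at $(0,0,0,1)$. The points of $\mathcal P(q)$ are the points $(1,x,y,z)$. A Sylow $p$-subgroup of $\operatorname{Aut}\mathcal P(q)$ is $P\rtimes\Gamma$. Here $\Gamma$ is the Sylow $p$-subgroup of $\operatorname{Aut}F$, and $P$ consists of the maps
$$(x,y,z)\mapsto(x+a,\ y+tx+b,\ z+c+bx-a(y+tx)).$$
Every Singer group is conjugate into $P\rtimes\Gamma$. We compose maps from right to left.

**Even $q$.** Take $(x^2,\,z+xy,\,y^2)$ as new coordinates and rename the parameters. Put $V=F^2$ and $t*x=(tx,t^2x)\in V$; this product is biadditive. The point set is now $F\times V$, and $P$ consists of the maps
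$$[a,t,v]:(x,w)\mapsto(x+a,\ w+t*x+v)\qquad(a,t\in F,\ v\in V).$$
They multiply by the rule
$$[a,t,v][a',t',v']=[a+a',\ t+t',\ v+v'+t*a'].\tag{1}$$
Put $Z=\{[0,0,v]\}$, identified with $V$.

**Odd $q$.** Put $\zeta=(z+xy)/2$. Then $P$ consists of the maps
$$[a,f]:(x,y,\zeta)\mapsto(x+a,\ y+tx+b,\ \zeta+f(x)),\qquad f=\tfrac12tx^2+bx+c.$$
It acts faithfully on the pairs $(x,\zeta)$. Put $Z=\{[0,f]:\deg f\le1\}$. For $g_i=[a_i,f_i]$ we have
$$(g_2g_1)^{-1}g_1g_2=[0,\ f_1(x+a_2)-f_1(x)-f_2(x+a_1)+f_2(x)].\tag{2}$$

In both cases $\Gamma$ acts coordinatewise, $|Z|=q^2$, and $P/Z=\{(a,t)\}=F^2$. Conjugation by diagonal similitudes induces all the maps $(a,t)\mapsto(\alpha a,\beta t)$ with $\alpha,\beta\in F^*$.

The group $G_T$ is the preimage in $P$ of the graph $\{(a,Ta)\}$. It is transitive of order $q^3$, so it is a Singer group. If $T\sim T'$, then $G_T$ and $G_{T'}$ are conjugate.

## 3. The classification for even $q$

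In §§3–6, $q$ is even, and spans and dimensions are over $\mathbb F_2$. Put $\langle a,b\rangle=\operatorname{Tr}_{F/\mathbb F_2}(ab)$.

Let $\mathcal F$ be the space of polynomials $f(t)=\beta t+\gamma t^2$ over $F$, and put $\wp=t^2+t$. Regard $f$ as the functional $(v_1,v_2)\mapsto\langle\beta,v_1\rangle+\langle\gamma,v_2\rangle$ on $V$. Its value on $t*x$ is $\langle f(t),x\rangle$. For a subspace $\Lambda\le\mathcal F$ put
$$N=\Lambda^\perp\le V,\qquad U=V/N=\Lambda^*.$$
We use the same symbols for elements of $V$ and their images in $U$.

Given $d,m\in\{0,1,2\}$ such that $n=2^{d+m}$ divides $h$, put
$$r=2^d,\qquad\sigma:x\mapsto x^{2^{h/n}},\qquad\tau=\sigma^2,\qquad D=1+\sigma.$$
We let $\sigma$ act on polynomials through their coefficients. Define $Y\le F$, and fix one element $e\in F$, as follows.

- If $d=0$, let $Y=0$ and $e=0$.
- If $d=1$, let $Y=\mathbb F_2$ and $\langle1,e\rangle=1$.
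- If $d=2$, choose $\eta$ with $D\eta=1$. Let $Y=\operatorname{span}\{1,\eta\}$, $\langle1,e\rangle=1$ and $\langle\eta,e\rangle=0$.

Put $X=Y^\perp$. A **frame** consists of these data, subspaces $W\le F$ and $\Lambda\le\mathcal F$ from Table 1, and an additive map $\psi:W\to U$ as specified below the table. A **family** is a row together with a permitted value of $d$.

**Table 1.** Here $B$ is a $\sigma$-invariant subspace of $F$.

| Row | $W$ | $\Lambda$ | $m$ | $d$ |
|---|---|---|---|---|
| 1 | $0$ | $0$ | 0 | 0, 1, 2 |
| 2 | $0$ | $\operatorname{span}\{f\}$, $Df=0\ne f$ | 1 | 0, 1, 2 |
| 3 | $0$ | $\operatorname{span}\{f,Df\}$, $D^2f=0\ne Df$ | 2 | 0 |
| 4 | $\mathbb F_2$ | $B\wp$, $\dim B=1$ | 0 | 0, 1, 2 |
| 5 | $\mathbb F_2$ | $B\wp$, $\dim B=2$ | 1 | 0, 1; also 2 if $(\star)$ holds |
| 6 | $\mathbb F_2$ | $B\wp$, $\dim B=3$, $DB\neq0$ | 2 | 0 |
| 7 | $\mathbb F_2$ | $\operatorname{span}\{f,Df\}$, $D^2f=0\ne Df$, $f(1)=1$ | 1 | 1, 2 |
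| 8 | $\mathbb F_2$ | $\operatorname{span}\{f,Df,D^2f\}$, $D^3f=0\ne D^2f$, $f(1)=1$ | 2 | 1 |
| 9 | $\operatorname{span}\{1,\omega\}$, $D\omega=1$ | $\{f:f(W)\subseteq\mathbb F_2\}$ | 0 | 1, 2 |

The extra condition in row 5 is
$$B=\beta\operatorname{span}\{1,\theta\}\quad\text{with }D\beta=0,\ D\theta=1\text{ and }\eta\in\mathbb F_2(\theta).\tag{$\star$}$$

The map $\psi$ is chosen as follows.

- In rows 1–3 it is zero.
- In rows 4–6, $\psi(1)$ is any nonzero $\sigma$-fixed vector. In row 6 we also require $DU\not\subseteq\psi(W)$.
- In rows 7 and 8, $\psi(1)$ is either of the two solutions of $Du=1*e$.
- In row 9, $\psi(t)=J(t)*e$, where $J$ is either element of order 3 in $\mathrm{GL}(W)$.

Fix a frame. The **parameters** are an additive map $T:X\to F$, a function $Q:X\to U$, and elements $s\in F$ and $v\in U$. Put
$$e_j=\sum_{i<j}\sigma^ie,\qquad s_j=\sum_{i<j}\sigma^is,\qquad v_j=\sum_{i<j}\sigma^iv+\sum_{i<l<j}\sigma^is*\sigma^le,$$
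with indices starting at 0. Both $e_r=D^{r-1}e$ and $e_n=D^{n-1}e$ lie in $X$. If $m>0$, let $\chi$ be the unique nonzero $\sigma^r$-invariant functional on $U/\psi(W)$.

The parameters are subject to the following equations, for all $a,b\in X$.

- **(E1)** $Q(a+b)=Q(a)+Q(b)+Ta*b$.
- **(E2)** $T\sigma a+\sigma Ta\in W$, and $Q(\sigma a)+\psi(T\sigma a+\sigma Ta)=\sigma Q(a)+s*\sigma a+\sigma Ta*e$.
- **(E3)** $s_n+Te_n\in W$, and $v_n=Q(e_n)+\psi(s_n+Te_n)$.
- **(E4)** If $m>0$, then $\chi(v_r+Q(e_r))=1$.

Equations (E1)–(E3) are homogeneous and $\mathbb F_2$-linear in $(T,Q,s,v)$, and (E4) is a single affine equation. To a solution we attach
$$L=\{[a,Ta+t,w]:a\in X,\ t\in W,\ w+N=Q(a)+\psi(t)\},\qquad g=[e,s,v]\sigma,\qquad G=L\langle g\rangle,\tag{3}$$
using any lift of $v$ to $V$.

**Theorem A.** *Let $q=2^h\ge8$.*

1. *For every frame and every solution of (E1)–(E4), $G$ is a Singer group. Its linear part is $L$, of index $n$.*
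2. *Every Singer group of $\mathcal P(q)$ is conjugate to such a group.*
3. *Fix a frame and a complement $W'$ of $W$ in $F$. Each group arising from this frame comes from exactly one solution with $T(X)\subseteq W'$ and $s\in W'$.*
4. *Every frame admits a solution. A family is nonempty if and only if $2^{d+m}\mid h$.*

For example, take row 2 with $d=0$ and $f=t$. Every $\sigma$-invariant quadratic form $Q:F\to\mathbb F_2$, with polar form $\langle Ta,b\rangle$, gives the nonlinear Singer group
$$\{[a,Ta,(w_1,w_2)]\,\sigma^{\operatorname{Tr}(w_1)+Q(a)}\}.$$

**Corollary.** *For $q=2^h\geq 8$, the indices of the linear parts of Singer groups are exactly the divisors of $\gcd(h,8)$. Every Singer group has nilpotency class at most 16 and exponent at most 32.*

*Proof.* The first claim is read off from the table. The subspaces $D^i(P/Z)$ and $D^iZ$ give a central series of length $2n$ for $P\rtimes\langle\sigma\rangle$, and $P$ has exponent 4. ∎

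## 4. Reduction to linear equations

**Lemma 1.** *Let $\rho$ be a linear map of 2-power order on $\mathbb F_2^k$, where $k\ge1$. The map $x\mapsto\rho x+c$ is a $2^k$-cycle if and only if $k\le2$ and $(1+\rho)^{k-1}c\ne0$.*

*Proof.* The map has 2-power order, and its $2^j$-th power sends $0$ to $(1+\rho)^{2^j-1}c$. So it is a $2^k$-cycle exactly when $(1+\rho)^{2^{k-1}-1}c\ne0$. Since $(1+\rho)^k=0$, this forces $2^{k-1}\le k$, that is, $k\le2$. ∎

For $k\le 2$ the condition says that $\rho\ne1$ if $k=2$, and that the unique nonzero invariant functional takes the value 1 on $c$.

Call data $(d,m,Y,e,W,\Lambda,\psi)$ **admissible** if $d,m,Y,e$ are as in §3 and the following hold.

- $W$ and $\Lambda$ are $\sigma$-invariant, and $1\in W$ if $W\ne0$.
- $\dim\Lambda=\dim W+m$, and $f(W)\subseteq Y$ for all $f\in\Lambda$.
- $\psi:W\to U$ is additive and injective, and
$$\psi(\sigma t)=\sigma\psi(t)+\sigma t*e\qquad(t\in W).\tag{4}$$
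- If $m=2$, then $\sigma^r$ acts nontrivially on $U/\psi(W)$.

The condition $f(W)\subseteq Y$ for all $f\in\Lambda$ is equivalent to $W*X\subseteq N$. Iterating (4) gives
$$\psi(\sigma^jt)=\sigma^j\psi(t)+\sigma^jt*e_j.\tag{5}$$
Since $e_r\in X$, the subspace $\psi(W)$ is indeed $\sigma^r$-invariant.

**Proposition 2.** *Parts 1–3 of Theorem A hold with admissible data in place of frames.*

*Proof.* Let $G$ be any subgroup of $P\rtimes\Gamma$. Put $L=G\cap P$ and $n=|G:L|$, and choose $g=[e,s,v]\sigma\in G$, where $\sigma:x\mapsto x^{2^{h/n}}$. Define
$$N=L\cap Z,\qquad X=\{a:[a,\cdot,\cdot]\in L\},\qquad W=\{t:[0,t,\cdot]\in L\}.$$
Put $\Lambda=N^\perp$, and choose a complement $W'$ of $W$. There are unique maps $T:X\to W'$, $Q:X\to U$ and $\psi:W\to U$ such that $[a,Ta,Q(a)]$ and $[0,t,\psi(t)]$ lie in $L$. Then $L$ has the form (3).

By (1), a set of this form is a group exactly when $T$ and $\psi$ are additive, $W*X\subseteq N$, and (E1) holds. Next,
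$$g[a,t,w]g^{-1}=[\sigma a,\ \sigma t,\ \sigma w+s*\sigma a+\sigma t*e],\qquad g^j=[e_j,s_j,v_j]\sigma^j.$$
Hence $g$ normalizes $L$ exactly when $N,X,W$ are $\sigma$-invariant and (4) and (E2) hold. Also, $g^n\in L$ exactly when $e_n\in X$ and (E3) holds. These conditions remain sufficient for an additive $T$ with arbitrary values in $F$.

The stabilizer of the origin in $L$ corresponds to $\ker\psi$, so $\psi$ is injective in a Singer group. Assume that it is injective, and put $d=\dim F/X$, $m=\dim U/\psi(W)$ and $r=2^d$. Then
$$|L|=|X|\,|W|\,|N|=q^3/2^{d+m}.$$

The $L$-orbits on the planes $\{x\}\times V$ correspond to the elements of $F/X$, and $g$ acts on them by $x\mapsto\sigma x+e$. If this map is an $r$-cycle, the stabilizer of $X\times V$ in $G$ is $L\langle g^r\rangle$.

The $L$-orbits on $X\times V$ are the fibres of the map
$$(a,w)\mapsto w+Q(a)\in U/\psi(W).$$
Since $g^r(0,w)=(e_r,\sigma^rw+v_r)$, the element $g^r$ acts on these orbits by $w\mapsto\sigma^rw+v_r+Q(e_r)$.

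By Lemma 1, $G$ is therefore transitive exactly when:

- $d,m\le2$;
- $e$ generates $F/X$ as an $\mathbb F_2[\sigma]$-module;
- $\sigma^r$ is nontrivial on $U/\psi(W)$ if $m=2$;
- (E4) holds.

A transitive $G$ is regular exactly when $n=2^{d+m}$. This proves part 1.

For part 2, note that every nonzero $\sigma$-invariant subspace of $F$ contains a nonzero fixed vector. Conjugating by a diagonal similitude with $\sigma$-fixed entries, we may assume that $Y=X^\perp$ and $W$ contain 1 whenever they are nonzero. If $d\ge1$, then $\langle1,e\rangle=1$, because $e$ generates $F/X$. If $d=2$, then $Y=\operatorname{span}\{1,\eta\}$ with $D\eta=1$, and replacing $\eta$ by $\eta+1$ if necessary gives $\langle\eta,e\rangle=0$. These conditions determine $e$ modulo $X$. Multiplying $g$ by an element of $L$ gives the prescribed $e$.

For part 3, $L$ determines $T$ and $Q$. With $e$ fixed, $g$ is determined up to multiplication by the elements $[0,t,\cdot]$ of $L$. So there is a unique choice of $s\in W'$, and it determines $v\in U$. ∎

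## 5. The admissible data

**Proposition 3.** *The admissible data are exactly the frames of §3 with the restriction $(\star)$ omitted.*

*Proof.* We first note that
$$\text{if }\tau\text{ is trivial on }W\text{ and on }\Lambda,\text{ then }f(W)\subseteq\mathbb F_2\text{ for all }f\in\Lambda.\tag{6}$$
This is clear for $d\le1$. For $d=2$, equation (5) with $j=2$ gives $\langle f(t),De\rangle=0$. Since $\langle1,De\rangle=0$ and $\langle\eta,De\rangle=1$, (6) follows.

We also use the fact that $\tau$ is trivial on every module of dimension at most 2, and $\sigma^4$ is trivial on every module of dimension 3.

**Case $W=0$.** Here $\dim\Lambda=m$. If $m=2$, then $\sigma^r$ is nontrivial on a plane, so $d=0$. This gives rows 1–3.

**Case $W=\mathbb F_2$.** Put $u=\psi(1)$. Equation (4) reads $Du=1*e$.

Suppose that $f(1)=0$ for all $f\in\Lambda$. Then $\Lambda=B\wp$ and $Du=0$. If $m=2$, then $\sigma$ acts on the plane $U/\psi(W)$, so $d=0$ and $DU\not\subseteq\psi(W)$. This gives rows 4–6.

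Otherwise the values $f(1)$ form a nonzero submodule of $Y$. So $d\ge1$ and some $f\in\Lambda$ has $f(1)=1$. Hence $Du\ne0$ and $m\ge1$.

- If $m=1$, then $U$ is cyclic of dimension 2, and (6) applies.
- If $m=2$, then $\sigma^r$ is nontrivial on the 3-dimensional space $U$. So $d=1$ and $U$ is cyclic.

In both cases, evaluation at 1 is a nonzero invariant $\mathbb F_2$-valued functional on the cyclic module $\Lambda$. Hence $f$ generates $\Lambda$, which gives rows 7 and 8.

Conversely, in these two rows $1*e$ is the nonzero fixed vector of the cyclic module $U$, so $Du=1*e$ has two solutions. In row 8 we have $D^2U\not\subseteq\operatorname{span}\{u\}$, as required.

**Case $\dim W\ge2$.** Choose an invariant plane $W_0\le W$. A nonzero element of $\mathcal F$ has at most two roots, so restriction embeds $\Lambda$ equivariantly in $\operatorname{Hom}(W_0,Y)$. Hence $\tau$ is trivial on $\Lambda$. It follows that $f(\tau t)=\tau(f(t))=f(t)$ for $f\in\Lambda$ and $t\in W$.

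Suppose that $\tau$ is nontrivial on $W$. Then $\dim W\ge3$, and all $f\in\Lambda$ share a nonzero root $t+\tau t$. Evaluation at another nonzero element of $W$ embeds $\Lambda$ in $Y$. This contradicts $\dim\Lambda\ge\dim W\geq3$.

So (6) applies, and $\Lambda$ embeds in $\operatorname{Hom}(W_0,\mathbb F_2\cap Y)$. Therefore $d\ge1$, $\dim W=\dim\Lambda=2$, $m=0$ and $\Lambda=\{f:f(W)\subseteq\mathbb F_2\}$.

The map $t\mapsto t*e$ is now an equivariant isomorphism $W\to U$. Write $\psi(t)=J(t)*e$ with $J\in\mathrm{GL}(W)$. Then (4) becomes $\sigma J\sigma^{-1}=J+1$. In $\mathrm{GL}_2(2)$ this holds exactly when $\sigma$ has order 2 and $J$ has order 3. This gives row 9.

In each case the listed data satisfy all the admissibility conditions. ∎

## 6. Existence of solutions

By the normal basis theorem, $F$ is a free module over $R=\mathbb F_2[\sigma]=\mathbb F_2[D]/(D^n)$. It is therefore both projective and injective.

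### 6.1. Solutions with $T=0$

These cover every case except rows 2 and 5 with $d=2$.

**If $m=0$,** take all parameters to be zero.

**If $m>0$ and $d=0$,** choose $v$ with $\chi(v)=1$. If $D^{n-1}v=0$, take $s=0$ and $Q=0$.

Otherwise $\dim U\ge n$, so we are in row 5, with $n=2$ and $Dv=\psi(1)$. Choose $s$ with $Ds=1$. The map $a\mapsto s*a$ in $\operatorname{Hom}(F,U)$ is killed by $D$, because $1*a=0$ in $U$. Since $\operatorname{Hom}(F,U)$ is a free $R$-module, this map equals $DQ$ for some additive $Q$. Then (E1)–(E4) hold.

**If $m>0$ and $d>0$,** take $s=v=0$. Since $e\notin DF$, it belongs to an $R$-basis of $F$. Subtracting multiples of $e$, we may take the other basis vectors in $X$. So $RD^de\cong R/(D^{n-d})$ is a direct summand of $X$.

For each $u'\in U$ with $D^{n-d-1}u'=0$, there is therefore an $R$-linear map $Q:X\to U$ with $Q(D^de)=u'$. It satisfies (E1)–(E3).

- If $d=1$, choose $u'$ with $\chi(u')=1$. This is allowed because $\dim U\le m+1\le n-2$, and (E4) holds.
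- In row 7 with $d=2$, choose $u'=\psi(1)$. Then $Q(e_4)=Du'\notin\psi(W)$, so (E4) holds.

### 6.2. Rows 2 and 5 with $d=2$

Here $n=8$, and $\tau$ is trivial on $U$. The functional $\chi$ is a $\sigma$-fixed polynomial $f_0\in\Lambda$ with $f_0(W)=0$.

In row 5, write $f_0=\beta\wp$ and $B=\beta\operatorname{span}\{1,\theta\}$. Put $\varepsilon=D\theta\in\mathbb F_2$ and $K=\mathbb F_2(\theta)$. If $\eta\in K$, then $\varepsilon=1$. So $(\star)$ is equivalent to $\eta\in K$.

**Lemma 4.** *Assume (E1) and (E2). Then $f_0\circ T:X\to F$ is $R$-linear. Let $A$ be any $R$-linear extension of it to $F$, and put $\Phi(a,b)=\langle Aa,b\rangle+\langle Ab,a\rangle$. Then (E4) is equivalent to $\Phi(e,\sigma e)=1$.*

*Proof.* Linearity follows from (E2). Put $b=e+\tau e\in X$, so that $e_4=b+\sigma b$. The definition of $v_4$ gives $\chi(v_4)=\langle f_0(s),\sigma b\rangle$. By (E1) and (E2),
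$$\chi Q(e_4)=\langle f_0(s),\sigma b\rangle+\langle A\sigma b,e\rangle+\langle A\sigma b,b\rangle.$$
The sum of the two expressions is $\langle A\sigma b,\tau e\rangle=\langle Ab,\sigma e\rangle=\Phi(e,\sigma e)$. ∎

Identify bilinear forms on $F$ with elements of $F\otimes_{\mathbb F_2}F$ by $(y\otimes z)(a,b)=\langle y,a\rangle\langle z,b\rangle$. Write $C^{\mathsf t}$ for the transpose of $C$. If $\alpha$ is the tensor of $\langle Aa,b\rangle$, then $(1\otimes\theta)\alpha$ is the tensor of $\langle\theta Aa,b\rangle$.

**Lemma 5.** *In row 5 with $d=2$, there is no solution if $\eta\notin K$.*

*Proof.* Suppose there is one. By (E1), $Ta*a=0$ in $U$ for $a\in X$. So $\alpha$ and $(1\otimes\theta)\alpha$ are alternating on $X$. The alternating forms
$$\Phi_1=\alpha+\alpha^{\mathsf t},\qquad\Phi_2=(1\otimes\theta)\alpha+(\theta\otimes1)\alpha^{\mathsf t}$$
thus vanish on $X\times X$. Hence $\Phi_i=C_i+C_i^{\mathsf t}$ for some $C_i\in Y\otimes F$.

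Let $S$ be the space of symmetric tensors in $Y\otimes Y$. It is the kernel of $C\mapsto C+C^{\mathsf t}$ on $Y\otimes F$. Since $D\Phi_1=0$ and $D\Phi_2=\varepsilon\Phi_1$, both
$$\iota_1=DC_1\quad\text{and}\quad\iota_2=DC_2+\varepsilon\sigma C_1$$
lie in $S$.

Pass to $F\otimes_KF$, on which $\sigma$ acts semilinearly and in which $\Phi_2=\theta\Phi_1$. Since $1$ and $\eta$ are $K$-independent, the symmetric tensors lying in $KY\otimes_KF$ form a copy of $K\otimes S$. The tensor $C_2+\theta C_1$ is one of them. Applying $D$ gives
$$\iota_2+\theta\iota_1\in D(K\otimes S).$$

If $\varepsilon=0$, the right side is $K\otimes DS$, so $\iota_1\in DS$. If $\varepsilon=1$, apply $D$ again. As $\tau$ is trivial on $K\otimes S$, we obtain $(D\iota_2+\sigma\iota_1)+\theta D\iota_1=0$. Hence $\sigma\iota_1=D\iota_2$, and again $\iota_1\in DS$.

We may therefore modify $C_1$ by an element of $S$ to make it $\sigma$-invariant. Since $e+\tau e\in X$,
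$$C_1(e,\sigma e)=C_1(\tau e,\sigma e)=C_1(\sigma e,e).$$
So $\Phi_1(e,\sigma e)=0$, contradicting Lemma 4. ∎

**Lemma 6.** *For $d=2$ there is a solution in row 2, and there is one in row 5 if $\eta\in K$.*

*Proof.* In row 2 put $\theta=\eta$ and $K=\mathbb F_2(\eta)$. In both rows, $D\theta=1$ and $\tau$ fixes $K$ pointwise.

*Construction of $A$.* Put $\vartheta=\theta^{-1}$. Since $\eta$ is a polynomial in $\vartheta$, the divided difference of that polynomial gives a symmetric $\Delta\in K\otimes K$ with
$$(\vartheta\otimes1+1\otimes\vartheta)\Delta=\eta\otimes1+1\otimes\eta.$$
Choose $z\in F$ with $\tau z=z+1$, and put
$$\alpha_0=(1\otimes\vartheta)\,\Delta\,(1\otimes z+z\otimes1).$$
This tensor is $\tau$-invariant, and $(1\otimes\theta)\alpha_0$ is alternating. Transposing the second summand shows that $\alpha_0$ differs by an alternating form from
$$C=\eta\otimes z+1\otimes\eta z.$$
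As $C$ vanishes on $X\times F$, the form $\alpha_0$ is alternating on $X$.

Put $\alpha=D\alpha_0$. It is $\sigma$-invariant, so it defines an $R$-linear map $A:F\to F$. Both $\alpha$ and $(1\otimes\theta)\alpha$ are alternating on $X$, because $(1\otimes\theta)\sigma\alpha_0=\sigma((1\otimes\theta)\alpha_0+\alpha_0)$.

Let $b=e+\tau e$ and $\Phi_0=\alpha_0+\alpha_0^{\mathsf t}=C+C^{\mathsf t}$. We have $\langle z,b\rangle=1$, $\langle\eta z,b\rangle=0$ and $\langle\eta,\sigma e\rangle=1$. Therefore
$$\Phi(e,\sigma e)=\Phi_0(e,\sigma e)+\Phi_0(\sigma e,\tau e)=\Phi_0(\sigma e,b)=C(\sigma e,b)=1.\tag{7}$$

*Construction of $T$.* The image of $A$ lies in the fixed field of $\sigma^4$, which is $D^4F$. The invariant subspace $f_0(F)$ has codimension at most 1, so it contains $DF$. By projectivity there is an $R$-linear map $T:F\to F$ with $f_0\circ T=A$. Put $s=Te$ and $v=0$. The $U$-valued form $Ta*c$ is $\tau$-invariant and is alternating on $X$.

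*Construction of $Q$.* Since this form is alternating on $X$, some $Q_0:X\to U$ satisfies (E1). Put $X_0=\ker D^2=D^6F$, and note that $D^2F\subseteq X$. The adjoint of $D^2$ for a $\tau$-invariant form is $\tau^{-1}D^2$. Moving one factor $D^2$ across the form shows that
$$Ta*c=0\quad(a,c\in X_0),\qquad Te*a+Ta*e=0\quad(a\in X_0).$$
For the second identity, both arguments then lie in $X$, where the form is symmetric.

So $Q_0$ is additive on $X_0$, and after adding an additive map we may assume that it vanishes there. The map
$$\delta(a)=Q_0(a)+\sigma Q_0(\sigma^{-1}a)+Te*a+Ta*e$$
is additive on $X$ and vanishes on $X_0$. Hence $\delta=\delta_1\circ D^2$ for some $\delta_1\in\operatorname{Hom}(X,U)$.

As $\tau$ is trivial on $U$, this says that $\delta=(1+\sigma^{-2})\delta_1$ in the module $\operatorname{Hom}(X,U)$. Thus $\delta=D\delta_2$ for some additive $\delta_2$. The function $Q=Q_0+\delta_2$ satisfies (E1) and (E2).

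*The remaining equations.* Equation (E4) follows from (7) and Lemma 4. For (E3), note that $s_j=Te_j$. Iterating (E2), and using $e_4\in X$, gives
$$Q(\sigma^4a)=Q(a)+Te_4*\sigma^4a+T\sigma^4a*e_4=Q(a)\qquad(a\in X).$$
Hence $Q(e_8)=Q(e_4+\sigma^4e_4)=Te_4*\sigma^4e_4$. This equals $v_8=v_4+\sigma^4v_4+s_4*\sigma^4e_4$. ∎

**Proof of Theorem A.** Propositions 2 and 3 and Lemma 5 give parts 1–3. Section 6.1 and Lemma 6 show that every frame has a solution.

It remains to exhibit a frame in each family when $n\mid h$. Rows 1, 2, 4 and 9 are immediate. For the others choose $\eta$ with $D\eta=1$ and, if $n\ge4$, choose $\xi$ with $D\xi=\eta$. Take:

- $f=\eta t$ in row 3;
- $B=\operatorname{span}\{1,\eta\}$ in row 5;
- $B=\operatorname{span}\{1,\eta,\xi\}$ in row 6;
- $f=t+\eta\wp$ in row 7;
- $f=t+\xi\wp$ in row 8. ∎

## 7. Isomorphisms: proof of Theorem B

From now on $T,T'$ are additive maps $F\to F$, and we use the notation of §2.

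### 7.1. Odd characteristic

Let $C\le Z$ be the group of constant polynomials. Identify $G_T/Z$, $Z/C$ and $C$ with $F$ through $a$, $b$ and $c$ respectively. By (2), commutators induce the maps
$$G_T/Z\times Z/C\to C,\qquad(a,b)\mapsto-ab,$$
$$G_T/Z\times G_T/Z\to Z/C,\qquad(a,a')\mapsto T(a)a'-T(a')a.$$
So $C$ is the centre of $G_T$. If $T$ is scalar, that is, $F$-linear, then $G_T$ has class 2. Otherwise it has class 3, and its second centre is $Z$. If $p=3$, direct calculation gives $[a,f]^3=[0,\,ta^2]$.

For $p\ge5$, conjugation by the permutation $(x,\zeta)\mapsto(x,\zeta+\delta x^3/6)$ normalizes $P$ and induces $(a,t)\mapsto(a,t+\delta a)$. Hence $G_T\cong G_{T+\delta\,\mathrm{id}}$. (The case $G_0\cong G_{\mathrm{id}}$ is in [BG].) For $p=3$, all nonzero scalar maps are equivalent and give exponent 9, whereas $G_0$ has exponent 3. This proves the "if" statements and settles the scalar case.

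Now let $T$ be nonscalar. An isomorphism $G_T\to G_{T'}$ induces additive bijections $A_1,A_2,A_3$ of the three factors, with $A_3(ab)=A_1(a)A_2(b)$. Put $\alpha=A_1(1)$ and $\beta=A_2(1)$. Then $\varphi=A_3/(\alpha\beta)$ is a field automorphism, $A_1=\alpha\varphi$ and $A_2=\beta\varphi$.

Define $T''\sim T$ by $T''(\alpha\varphi(a))=(\beta/\alpha)\varphi(Ta)$. Compatibility with the second commutator map gives
$$(T'-T'')(a)\,a'=(T'-T'')(a')\,a$$
for all $a,a'$. So $T'-T''$ is scalar, which proves part 2. For $p=3$, compatibility with cubing gives $A_3(a^2Ta)=(A_1a)^2T'(A_1a)$. This says that $T'=T''$, which proves part 1.

### 7.2. Characteristic two

By (1), the map
$$[a,t,(v_1,v_2)]\mapsto[t^2,\ a,\ (v_2+t^2a,\ v_1^2+t^2a^2)]$$
is an automorphism of $P$. It comes from the graph automorphism of $\mathrm{Sp}_4(q)$, and it carries $G_T$ to $G_{T^\dagger}$ when $T$ is invertible. It remains to prove "only if", and we may assume that $h$ is large.

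Let $\mathcal L$ be the $F$-space of additive maps $F\to F$. It has the basis $x_i:a\mapsto a^{2^i}$, for $i\in\mathbb Z/h$. Write $T=\sum\mu_jx_j$, and let $t_i$ be the map $a\mapsto(Ta)^{2^i}$. Thus
$$t_i=\sum_j\mu_{j-i}^{2^i}\,x_j.$$
For $c=(c_i,c_i')_{i}\in(F^2)^h$, put
$$E(c)=\sum_ix_i(c_it_i+c_i't_{i+1})\in S^2\mathcal L,\qquad\Omega(c)=\sum_ix_i\wedge(c_it_i+c_i't_{i+1})\in{\textstyle\bigwedge^2}\mathcal L.$$
The support of $c$ is the set of $i$ with $(c_i,c_i')\ne(0,0)$. Let $\mathcal E$ be the set of $j\in\mathbb Z/h$ such that $j$ or $2j$ lies in $\{0,\pm1\}$. Then $|\mathcal E|\le5$.

Call $T$ **generic** if both of the following hold.

- **(G1)** Any 15 of the $2h$ forms $x_i,t_i$ are linearly independent.
- **(G2)** Whenever $\Omega(c)=y\wedge z$ with $y,z\in\mathcal L$, all differences of elements of the support of $c$ lie in $\mathcal E$.

**Lemma 7.** *A uniformly random $T$ is generic with probability $1-O(h^2q^{-4})$.*

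*Proof.* A relation violating (G1) has the form $\ell\circ T=\ell'$, where $\ell$ is a nonzero combination of at most 15 of the $x_i$. The indices occurring in $\ell$ have a cyclic gap of length at least $h/15$. After composition with a field automorphism, $\ell$ therefore has degree at most $2^{h-h/15}$, so its $\mathbb F_2$-rank is at least $h/15$.

A given relation thus holds with probability at most $q^{-h/15}$. There are at most $(2hq)^{15}$ relations, so (G1) fails with probability $O(q^{-4})$.

For (G2), fix two indices whose difference is not in $\mathcal E$. Extend them to a set $I$ of 13 pairwise nonadjacent residues such that all the residues $j-i$ and $j-i-1$, for $i\ne j$ in $I$, are distinct. This can be done greedily, since each step excludes a bounded number of values.

Fix the restriction of $c$ to $I$, and suppose its support $S$ has size $k\ge2$. For $i\ne j$ in $I$, the coefficient of $x_i\wedge x_j$ in $\Omega(c)$ is
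$$c_i\mu_{j-i}^{2^i}+c_i'\mu_{j-i-1}^{2^{i+1}}+c_j\mu_{i-j}^{2^j}+c_j'\mu_{i-j-1}^{2^{j+1}}.$$
It vanishes if $i,j\notin S$. The remaining $13k-k(k+1)/2$ coefficients are independent and uniformly distributed in $F$.

If $\Omega(c)$ is decomposable, so is its projection $y\wedge z$ to the coordinates in $I$. The vectors $y,z$ are dependent on $I\setminus S$, so we may take $y$ to be supported on $S$. There are thus at most $q^{k+13}$ possible projections.

For each $S$ there are at most $q^{2k}$ restrictions of $c$. The total probability for this $S$ is at most $q^{\gamma(k)}$, where
$$\gamma(k)=13-10k+k(k+1)/2.$$
This function is convex, with $\gamma(2)=-4$ and $\gamma(13)=-26$. Summing over $S$ and over the initial pair of indices gives at most $2^{13}h^2q^{-4}$. ∎

Let $T$ be generic. Put $y_{2i}=t_i$ and $y_{2i+1}=x_i$, with indices in $\mathbb Z/2h$. The $E(c)$ are exactly the linear combinations of the products $y_ky_{k+1}$. By (G1), a combination of at most two of the $y_k$ has a well-defined support.

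Suppose that $E(c)=yz$. Then $\Omega(c)=y\wedge z$. By (G2), the support of $c$ has at most five elements. So $\Omega(c)=\sum M_{ij}\,x_i\wedge t_j$ involves at most 15 forms, which are independent by (G1). Its rank is therefore $2\operatorname{rank}M$, so $M$ has rank at most 1. This has two consequences, the second by unique factorization.

- **(a)** $E(c)=0$ only if $c=0$.
- **(b)** If $E(c)=yz\ne0$, then $y$ and $z$ are each combinations of at most two of the $y_k$. Every index in the support of $y$ is adjacent to every index in the support of $z$.

The square of $[a,Ta,v]$ is $Ta*a\in Z$. Composing $a\mapsto Ta*a$ with the additive maps $V\to F$ gives exactly the functions $E(c)$. An element of $S^2\mathcal L$ is determined by the function it defines on $F$, as one sees by evaluating at the vectors of an $\mathbb F_2$-basis and at their pairwise sums. By (a), the squares therefore generate $Z$, so $Z$ is the Frattini subgroup of $G_T$.

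Suppose that $G_T\cong G_{T'}$. The Frattini subgroup of $G_{T'}$ lies in $Z$ and has order $q^2$, so it equals $Z$. Hence there are additive bijections $A_1$ of $F$ and $A_2$ of $V$ with
$$T'(A_1a)*A_1a=A_2(Ta*a).$$
Put $y_0'=T'A_1$ and $y_1'=A_1$, and let $y_2'\in\mathcal L$ be the map $a\mapsto y_0'(a)^2$. Both $y_0'y_1'$ and $y_1'y_2'$ are nonzero and of the form $E(c)$, so (b) applies to them. Moreover, the support of $y_2'$ is that of $y_0'$ shifted by 2.

Let $k$ be in the support of $y_0'$ and $l$ in that of $y_1'$. Then $l$ is adjacent to both $k$ and $k+2$, so $l=k+1$. Hence $y_0'=\beta y_k$ and $y_1'=\alpha y_{k+1}$ for some $\alpha,\beta\in F^*$.

If $k=2i$, then $A_1=\alpha x_i$ and $T'A_1=\beta t_i$, so $T'\sim T$. If $k=2i+1$, then $A_1=\alpha t_{i+1}$ and $T'A_1=\beta x_i$, so $T$ is invertible and $T'\sim T^\dagger$. This proves part 3. ∎

## 8. Counting: proof of Theorem C

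**Lemma 8.** *For $h\geq2$, at most $q^{h/2+O(\log h)}$ conjugacy classes of Singer groups contain no group $G_T$. The implied constant is absolute.*

*Proof.* Let $G\le P\rtimes\Gamma$ be a Singer group. In either characteristic, define $L,n,\sigma,N,X,W$ as in §4. The group $LZ/Z$ is determined by $X$, $W$ and a $\sigma$-equivariant map $X\to F/W$.

The module $F$ is free of rank $h/n$ over the principal ideal ring $\mathbb F_p[\sigma]$. So $X$ is generated by $h/n$ elements, and there are at most $q^{h/n}$ such maps.

For $p=2$, use Theorem A. There are $q^{O(1)}$ frames. Since $|U|\le8$, there are $q^{O(1)}$ choices of $Q,s,v$ for each $T$. This handles $n\ge2$. For $n=1$, row 1 gives the groups $G_T$. In row 4, with $B=\operatorname{span}\{\beta\}$, the alternating form $\langle\beta\wp(Ta),b\rangle$ determines $T$ modulo $W$. There are fewer than $q^{h/2}$ alternating forms.

Now let $p$ be odd. The group $L$ has $n\le h$ orbits, so $|F:X|\le n$. Also $|X|\,|W|\,|N|=q^3/n$. If $W=0$, this gives $|Z:N|\le n$.

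If $0\ne t\in W$, then by (2) the image of $N$ in $Z/C$ contains $tX$. A second commutator shows that $N\cap C\supseteq taX$ for every $a\in X$. So $|N|\ge|X|^2$. In either case, $|Z:N|\le n^2$ and $|W|\le n^2$.

For $n=1$ it follows that $G$ is some $G_T$. For $n>1$ there are:

- $q^{O(\log h)}$ choices of $n,X,W,N$;
- at most $q^{h/2}$ choices of the equivariant map;
- at most $(h^2)^{2h}$ ways to lift a basis of $LZ/Z$ modulo $N$;
- at most $q^4$ choices of the further generator.

The product is $q^{h/2+O(\log h)}$. ∎

It therefore suffices to count the isomorphism types of the groups $G_T$.

The $\sim$-classes are the orbits of the group $H=(F^*)^2\rtimes\operatorname{Aut}F$. Writing $T(a)=\sum_{j<h}\mu_ja^{p^j}$, its action is
$$\mu_j\mapsto\beta\alpha^{-p^j}\varphi(\mu_j).$$
The $p-1$ elements with $\varphi=1$ and $\alpha=\beta\in\mathbb F_p^*$ act trivially.

Every other element fixes at most $q^{h/2}$ maps. Indeed, if $\varphi\ne1$, each $\mu_j$ has at most $\sqrt q$ possible values. If $\varphi=1$, the equation $\beta=\alpha^{p^j}$ holds for at most $h/2$ indices $j$. So all but $hq^{2+h/2}$ maps lie in orbits of length $h(q-1)^2/(p-1)$.

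**For $p=3$,** Theorem B(1) now gives $(2+o(1))\,q^{h-2}/h$ types.

**For $p\ge5$,** Theorem B(2) identifies the types with the $H$-orbits on the tuples $(\mu_1,\dots,\mu_{h-1})$. The same fixed-point estimate gives $(1+o(1))(p-1)q^{h-3}/h$ types.

**For $p=2$,** the map $(a,t)\mapsto(t^2,a)$ normalizes $H$ and has its square in $H$. So $\dagger$ induces an involution on the $\sim$-classes of invertible maps. We show that few classes are fixed by it.

Suppose that $T$ has trivial stabilizer in $H$ and that $T^\dagger\sim T$. Then the graph of $T$ is preserved by a map $(a,t)\mapsto(\rho't,\rho a)$ in the coset of $(a,t)\mapsto(t^2,a)$, where $\rho,\rho'$ are semilinear bijections of $F$. The square of this map lies in $H$ and fixes $T$, so $\rho'=\rho^{-1}$. Invariance of the graph then gives $(\rho^{-1}T)^2=1$.

There are at most $hq$ choices of $\rho$. The map $1+\rho^{-1}T$ has square zero. If its rank is $k$, it is determined by its image, for which there are at most $2^{h+k(h-k)}$ choices, and by a map from the quotient to the image, for which there are $2^{k(h-k)}$ choices. So only $q^{h/2+O(1)}$ classes are fixed by $\dagger$.

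The proportion of invertible maps tends to $\kappa=\prod_{i\ge1}(1-2^{-i})$. After each class of invertible maps is identified with its image under $\dagger$, the number of classes is
$$\Bigl((1-\kappa)+\frac\kappa2+o(1)\Bigr)\frac{q^h}{h(q-1)^2}.$$
By Theorem B(3), this differs from the number of isomorphism types of the groups $G_T$ by $O(h^2q^{h-4})=o(q^{h-2}/h)$. Together with Lemma 8, this proves Theorem C. ∎
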